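\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}_0}
\newcommand{\NP}{\mathbb{P}_{\neq}}
\newcommand{\Pk}{\mathbb{P}_k}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{bootstrap}{Bootstrap Step}
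\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Enhanced dissipation near the Poiseuille flow]
{A short proof of enhanced dissipation near the Poiseuille flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coti Zelati, Elgindi and Widmayer proved linear and nonlinear enhanced dissipation, in a weighted $L^2$ space, for the 2d Navier-Stokes equations near the Poiseuille flow on $\T\times\R$. We give a short proof of both theorems. In the linearized problem we rotate the vertical variable into the complex plane, by an angle that depends on time and vanishes at both ends of the time interval. This leaves the solution operator unchanged and turns transport into damping. The plain $L^2$ energy estimate then shows that the $k$-th mode decays at the rate $(\nu|k|/2)^{1/2}$. No hypocoercive functional or resolvent bound is needed, and no logarithm is lost.

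In the full equations we keep the nonlinearity in divergence form, so that the weight always falls on the vorticity. A single bootstrap on the whole time axis gives stability and enhanced dissipation for data whose size is a small multiple of $\nu^{3/4}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The velocity $U$ and the pressure $P$ of an incompressible fluid of viscosity $\nu>0$ on $\T\times\R$, $\T=\R/2\pi\mathbb{Z}$, obey the Navier-Stokes equations
\[
\de_tU+(U\cdot\nabla)U+\nabla P=\nu\Delta U,\qquad \nabla\cdot U=0.
\]
One of their equilibria is the \emph{Poiseuille flow} $U=(y^2,0)$, $P=2\nu x$. Write a nearby flow as $U=(y^2,0)+u$, with $u=(u_1,u_2)=\nabla^\perp\psi=(-\de_y\psi,\de_x\psi)$. The vorticity $\omega=\Delta\psi$ of the perturbation solves
\begin{equation}\label{eq:NS}
\de_t\omega=\Lin\omega-\nabla\cdot(u\omega),\qquad
\Lin=-y^2\de_x+2\de_x\Delta^{-1}+\nu\Delta .
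\end{equation}

Coti Zelati, Elgindi and Widmayer \cite{CEW} showed that the $x$-dependent part of $\omega$ decays much faster than diffusion alone would make it, both for the linearized equation and for small solutions of \eqref{eq:NS}. Our purpose is to give a simpler proof of these two theorems, in a slightly stronger form. Section \ref{sec:lin} treats the linear problem and Section \ref{sec:nonlin} the nonlinear one. Only textbook facts are used without proof.

\subsection{Linear enhanced dissipation}
As in \cite{CEW}, we measure the vorticity in the space $X$ with norm
\[
\norm{f}_X^2=\norm{f}_{L^2}^2+\norm{yf}_{L^2}^2 .
\]
Let $\Pk$ be the projection onto the $x$-frequencies $\pm k$, and let $\NP=1-\PP$.

\begin{theorem}\label{thm:lin}
Set $C_0=9.5$ and $\eps_0=1/\sqrt2$. For all $0<\nu\le1$ and all integers $k\ge1$,
\[
\norm{\e^{t\Lin}\Pk}_{X\to X}\le C_0\,\e^{-\eps_0(\nu k)^{1/2}t},\qquad t\ge0 .
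\]
\end{theorem}

The ranges of the $\Pk$ are orthogonal in $X$ and invariant under $\e^{t\Lin}$, so we obtain the following.

\begin{corollary}\label{cor:lin}
If $0<\nu\le1$, $\omega^{in}\in X$ and $\PP\omega^{in}=0$, then
\[
\norm{\e^{t\Lin}\omega^{in}}_X\le C_0\,\e^{-\eps_0\nu^{1/2}t}\norm{\omega^{in}}_X,\qquad t\ge0 .
\]
\end{corollary}

These statements contain \cite[Theorem 1.1 and Corollary 1.2]{CEW}, which assert the same bounds for some $C_0\in(1,10)$ and $\eps_0\ge1/20$, with $(\nu k)^{1/2}$ and $\nu^{1/2}$ replaced by the smaller rates
\[
\lambda_{\nu,k}=\frac{(\nu k)^{1/2}}{1+|\log\nu|+\log k},\qquad
\lambda_\nu=\frac{\nu^{1/2}}{1+|\log\nu|}.
\]

We know of two earlier methods for this problem on $\T\times\R$; in a channel, Ding and Lin \cite{DL} use resolvent estimates. The first method is hypocoercivity. It was used in \cite{CEW} and streamlined by Del Zotto \cite{DZ}, who removed the logarithm in the unweighted $L^2$ norm with the time-dependent coefficients of Wei and Zhang \cite{WZ}. It rests on a functional with four terms, a balance law for each of them, an elliptic inequality that recovers a missing derivative of $\psi$, and a system of constraints on three parameters. The second method is due to N.~Zhang \cite{Zh}. He observed that both inviscid terms of $\Lin$ have a signed commutator with the generator of dilations, and added an arctangent of this generator to the energy. This gives inviscid damping as well. It requires the mapping properties of that operator, formulas for its commutators, and a coercivity estimate for their sum.

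Our proof exploits the same sign as \cite{Zh}, but constructs no modified energy. After the substitution $y\mapsto\e^{-i\theta}y$ with a small $\theta>0$, each of the three terms of $\Lin$ is dissipative on a mode $\e^{ikx}$, $k\ge1$. The nonlocal term can then be discarded, and the other two form a harmonic oscillator with a gap of order $(\nu k)^{1/2}$. The substitution is an unbounded operation, so a fixed angle does not give a bound on $\e^{t\Lin}$. We therefore let $\theta$ grow from $0$ to $\pi/8$, keep it there, and bring it back to $0$ at the final time. A single inequality, \eqref{eq:key} below, covers all three stages.

Rotation by a fixed angle is the complex scaling of Aguilar, Balslev and Combes \cite{AC,BC}. It is a familiar way to locate the spectrum of the complex harmonic oscillator \cite{Da} and of operators related to vortices \cite{GGN,LWZ}. The sign of the rotated function $(1+\eta^2)^{-1}$, which is what makes our nonlocal term dissipative, appears in Soffer \cite[Section 5]{So}. Time-dependent complex deformations, in the form of weights on the FBI transform side, are used for Fokker-Planck and quadratic operators in \cite{HSS,HP}. What is new here, to our knowledge, is the use of a closed loop of rotations to factor the semigroup of a linearized flow.

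The factorization is stated in Section \ref{ssec:main}. Section \ref{ssec:energy} contains the two energy estimates of the paper, and Section \ref{ssec:rot} proves the factorization. In Section \ref{ssec:semi} we read off the weighted bound from it.

\subsection{Nonlinear transition stability threshold}
By a solution of \eqref{eq:NS} on $[0,T]$ we mean a distributional solution in the energy class
\begin{equation}\label{eq:class}
\omega\in C([0,T];X),\qquad u\in C([0,T];L^2),\qquad \nabla\omega\in L^2(0,T;X).
\end{equation}

\begin{theorem}\label{thm:nonlin}
There is a universal constant $\delta>0$ with the following property. Let $0<\nu\le1$, $u^{in}\in L^2$ and
\begin{equation}\label{eq:small}
\norm{\omega^{in}}_X\le\delta\nu^{3/4}.
\end{equation}
Then \eqref{eq:NS} has a unique global solution with $\omega(0)=\omega^{in}$, and for all $t\ge0$
\begin{align}
\norm{\NP\omega(t)}_X&\le10\,\e^{-\frac12\eps_0\nu^{1/2}t}\norm{\NP\omega^{in}}_X,\label{eq:decay}\\
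\norm{\PP\omega(t)}_X&\le6\norm{\omega^{in}}_X.\label{eq:mean}
\end{align}
\end{theorem}

This contains \cite[Theorem 1.3]{CEW}, where the hypothesis is
\[
\norm{\omega^{in}}_X+\norm{y\PP u_1^{in}}_{L^2}\le C_1\nu^{3/4+2\mu},\qquad \nu\le\nu_0(\mu,C_1),
\]
with $\mu,C_1>0$ arbitrary. Indeed, \eqref{eq:small} holds as soon as $C_1\nu_0^{2\mu}\le\delta$. The function $\PP u_1^{in}$ is continuous, because its derivative is in $L^2$, so $y\PP u_1^{in}\in L^2$ implies $\PP u_1^{in}\in L^2$ and hence $u^{in}\in L^2$. Finally, \eqref{eq:decay} is stronger than the decay asserted in \cite{CEW}, which has the prefactor $2C_0$ and the rate $\eps_0\lambda_\nu/(1+\log2C_0)$.

In \cite{CEW} the term $u\cdot\nabla\omega$ is estimated in $L^1_tX$, with the weight placed on the velocity. This calls for bounds on $D^2\omega$, $y\PP u_1$ and $\PP\psi$, for commutators of $y$ with the Biot-Savart law, and for an iteration over time intervals. We estimate $u\omega$ in $L^2_tX$ instead, using $\norm{u\omega}_X\le\norm{u}_{L^\infty}\norm{\omega}_X$, and none of these steps is needed. Space-time estimates with a forcing in divergence form are a standard device in threshold problems; see for instance \cite{CLWZ,Zh}. Local solutions are constructed in Section \ref{ssec:setup}, and the nonlinearity is examined in Section \ref{ssec:struct}. The space-time estimate follows from Theorem \ref{thm:lin} in Section \ref{ssec:prelim}, and Section \ref{ssec:boot} closes the bootstrap.

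\begin{remark}
Smaller exponents than $3/4$ are known in other norms: $2/3$ up to a logarithm for $L^2$ vorticity \cite{DZ}, $2/3$ in a weighted Sobolev norm that depends on $\nu$ \cite{LZZ}, and $5/8$ in $H^1_xL^2_y$ when the mean velocity is small in a high Sobolev norm \cite{Zh}. We do not reprove those results. Our aim is the statement of \cite{CEW}, in the norm $X$.
\end{remark}

\section{Linear enhanced dissipation}\label{sec:lin}
In this section we prove Theorem \ref{thm:lin}. The frequencies $k$ and $-k$ are exchanged by complex conjugation, so we fix $k\ge1$ and consider vorticities $f(y)\e^{ikx}$. On these $\Lin$ acts as the member $\theta=0$ of the family
\begin{equation}\label{eq:Ltheta}
L_\theta=-ik\e^{-2i\theta}y^2+2ik\Delta_\theta^{-1}+\nu\Delta_\theta,\qquad
\Delta_\theta=\e^{2i\theta}\de_y^2-k^2,\qquad 0\le\theta\le\frac\pi8 .
\end{equation}
The middle term is the Fourier multiplier with symbol $m_\theta(\eta)=-2ik/(k^2+\e^{2i\theta}\eta^2)$, and
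\begin{equation}\label{eq:symbol}
|m_\theta|\le2,\qquad
\Re m_\theta=-\frac{2k\eta^2\sin2\theta}{|k^2+\e^{2i\theta}\eta^2|^2}\le0 .
\end{equation}

\subsection*{Notation for Section \ref{sec:lin}}
We write $\norm{\cdot}$ for the $L^2$ norm and the corresponding operator norm, and $\ip{\cdot,\cdot}$ for the scalar product, linear in its first argument. The Schwartz space on $\R$ is $\Sch$. We set
\[
\gamma=\gamma_k=\Big(\frac{\nu k}{2}\Big)^{1/2},\qquad \tau=\frac{\pi}{8\gamma},\qquad
L_*=L_{\pi/8},\qquad D=-i\Big(y\de_y+\frac12\Big).
\]

\subsection{The main result}\label{ssec:main}
Apart from two time layers of length $\tau$, the flow of $L_0$ can be replaced by the flow of $L_*$.

\begin{theorem}\label{thm:factor}
We have $\norm{\e^{tL_*}}\le\e^{-\gamma t}$ for $t\ge0$. There are operators $R_+,R_-$ on $L^2(\R)$, independent of $t$ and of norm at most $1$, such that
\begin{equation}\label{eq:factor}
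\e^{tL_0}=R_-\,\e^{(t-2\tau)L_*}R_+,\qquad t\ge2\tau .
\end{equation}
In particular, $\norm{\e^{tL_0}}\le\e^{\pi/4-\gamma t}$ for $t\ge2\tau$.
\end{theorem}

To see where this comes from, suppose that a solution of $\de_th=L_0h$ is analytic in $y$, and let $\theta$ depend on time. Then $g(t,y)=\e^{-i\theta/2}h(t,\e^{-i\theta}y)$ formally solves $\de_tg=(L_\theta+\dot\theta D)g$, and it equals $h$ whenever $\theta=0$. The proof works with the equation for $g$ directly and assumes no analyticity in $y$.

\subsection{Preliminary energy estimates}\label{ssec:energy}
The first estimate is the source of all the enhanced decay in this paper.

\begin{lemma}\label{lem:key}
For $g\in\Sch$, $0\le\theta\le\pi/8$ and $\sigma\in\R$,
\begin{equation}\label{eq:key}
\Re\ip{(L_\theta+\sigma D)g,g}\le-\big(2\gamma\sqrt{\sin4\theta}-|\sigma|\big)\norm{yg}\norm{\de_yg}.
\end{equation}
If $\theta(t)$ and $\sigma(t)$ are piecewise continuous on $[0,T]$ and
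\begin{equation}\label{eq:speed}
|\sigma|\le2\gamma\sqrt{\sin4\theta},
\end{equation}
then $\de_tg=(L_\theta+\sigma D)g$ has a unique solution in $C([0,T];\Sch)$ for each datum in $\Sch$, and $\norm{g(t)}$ is nonincreasing.
\end{lemma}

\begin{proof}
By \eqref{eq:symbol} we may drop the nonlocal term. Since $\Re\ip{Dg,g}=\Im\ip{\de_yg,yg}$, the left side of \eqref{eq:key} is at most
\[
-k\sin2\theta\,\norm{yg}^2-\nu\cos2\theta\,\norm{\de_yg}^2+|\sigma|\norm{yg}\norm{\de_yg}.
\]
The inequality $p^2+q^2\ge2pq$ gives \eqref{eq:key}.

Under \eqref{eq:speed} the operator $G=L_\theta+\sigma D$ is thus dissipative, which gives monotonicity and uniqueness. Existence follows by Galerkin's method. Let $H=y^2-\de_y^2$. The norm $\norm{H^ng}$ is equivalent to $\sum_{j+l\le2n}\norm{y^j\de_y^lg}$, and the multiplier $m_\theta$ is bounded in it, because all derivatives of $m_\theta$ are bounded. The rest of $G$ is a polynomial of degree two in $y$ and $\de_y$, so its commutator with $H^n$ has degree at most $2n$. Together with dissipativity this gives $\Re\ip{H^nGg,H^ng}\le C_{n,\nu,k}\norm{H^ng}^2$. The Galerkin approximations in the eigenbasis of $H$ are therefore bounded in each of these norms, and a subsequence converges to a solution.
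\end{proof}

The solution operators of Lemma \ref{lem:key}, among them $\e^{tL_\theta}$, extend by density to contractions on $L^2(\R)$.

The second estimate concerns real functions on $\T\times\R$ and the norm
\[
\norm{\omega}_Y^2=\norm{\omega}_X^2+2\norm{u}^2 .
\]
The cancellation behind it was found in \cite[Remark 2.5]{CEW}. We include a forcing term for later use. A function on $\T\times\R$ will be called \emph{regular} if it has finitely many Fourier modes in $x$, each of them in $\Sch$.

\begin{lemma}\label{lem:Y}
Suppose that $u$ and $F=(F_1,F_2)$ are regular and
\begin{equation}\label{eq:forced}
\de_t\omega=\Lin\omega-\nabla\cdot F .
\end{equation}
Then
\begin{equation}\label{eq:Y}
\begin{aligned}
\frac12\ddt\norm{\omega}_Y^2+\nu\norm{\nabla\omega}_X^2+\nu\norm{\omega}^2
&=\ip{F,(1+y^2)\nabla\omega}+2\ip{yF_2,\omega}-2\ip{F,\nabla\psi}\\
&\le\norm{F}_X\big(\norm{\nabla\omega}_X+2\norm{\omega}+2\norm{u}\big).
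\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Put $\zeta=y^2\omega-2\psi$, so that $\Lin\omega=-\de_x\zeta+\nu\Delta\omega$, and test \eqref{eq:forced} with $\omega+\zeta$. The time derivative gives $\frac12\ddt\norm{\omega}_Y^2$. The inviscid term vanishes, because $\ip{\de_x\zeta,\zeta}$, $\ip{y^2\de_x\omega,\omega}$ and $\ip{\de_x\psi,\Delta\psi}$ are all zero. For the viscous term,
\[
\ip{\Delta\omega,(1+y^2)\omega-2\psi}=-\norm{\nabla\omega}_X^2+\norm{\omega}^2-2\norm{\omega}^2 .
\]
The forcing contributes $\ip{F,\nabla(\omega+\zeta)}$.
\end{proof}

If $\PP\omega=0$, then $\norm{u}\le\norm{\omega}$ and so $\norm{\omega}_Y\le\sqrt3\norm{\omega}_X$. Taking $F=0$ we conclude that
\begin{equation}\label{eq:bounded}
\norm{\e^{t\Lin}\Pk}_{X\to X}\le\sqrt3,\qquad t\ge0 .
\end{equation}

\subsection{The rotation argument}\label{ssec:rot}
From $[D,y^2]=-2iy^2$ and $[D,\de_y^2]=2i\de_y^2$ we see that $\de_\theta$ and $[D,\cdot\,]$ agree on $\e^{-2i\theta}y^2$ and on $\Delta_\theta$. Both are derivations, so they also agree on $\Delta_\theta^{-1}$. Hence
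\begin{equation}\label{eq:comm}
\de_\theta L_\theta=[D,L_\theta]\qquad\text{on }\Sch .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
We have $\norm{g}^2=-2\Re\ip{\de_yg,yg}\le2\norm{yg}\norm{\de_yg}$. So \eqref{eq:key} with $\theta=\pi/8$ and $\sigma=0$ gives $\Re\ip{L_*g,g}\le-\gamma\norm{g}^2$, which proves the first claim.

Now fix $T\ge2\tau$ and define on $[0,T]$
\[
\theta(t)=\frac\pi8\rho(t)^2,\qquad \rho(t)=\min\Big\{\frac t\tau,\ 1,\ \frac{T-t}\tau\Big\}.
\]
We contract this loop of angles to the constant loop $0$. For $0\le a\le1$ let
\[
G_a(t)=L_{a\theta(t)}+a\dot\theta(t)D .
\]
Since $|a\dot\theta|\le2\gamma a\rho$ and $\sin(4a\theta)=\sin(\frac\pi2a\rho^2)\ge a\rho^2\ge(a\rho)^2$, the pair $(a\theta,a\dot\theta)$ satisfies \eqref{eq:speed}. Given $f\in\Sch$, let $g_a$ be the solution of $\de_tg_a=G_ag_a$ with $g_a(0)=f$.

We claim that $g_a(T)$ does not depend on $a$. Fix $a$, take $b$ with $a+b\in[0,1]$, and set $h=g_a+b\theta Dg_a$. By \eqref{eq:comm} we have $\de_aG_a=\theta[D,G_a]+\dot\theta D$, and therefore
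\[
\de_th=G_ah+b(\de_aG_a)g_a=G_{a+b}h+O(b^2).
\]
The error is measured in $L^2$, and it is uniform in $t$ because $g_a\in C([0,T];\Sch)$. As $\theta(0)=\theta(T)=0$, we have $h(0)=f$ and $h(T)=g_a(T)$. Since $G_{a+b}$ is dissipative, it follows that
\[
\norm{g_{a+b}(T)-g_a(T)}=\norm{g_{a+b}(T)-h(T)}=O(b^2).
\]
Thus $a\mapsto g_a(T)$ has derivative zero everywhere, which proves the claim.

It remains to compare the two ends. For $a=0$ we have $g_0(T)=\e^{TL_0}f$. For $a=1$ the generator equals $L_*$ on $(\tau,T-\tau)$. Let $R_+$ and $R_-$ be its solution operators over $[0,\tau]$ and $[T-\tau,T]$. They are contractions by Lemma \ref{lem:key}, and they do not depend on $T$. The equality $g_0(T)=g_1(T)$ is \eqref{eq:factor}. The last assertion follows from $2\gamma\tau=\pi/4$.
\end{proof}

\subsection{Semigroup estimates and the proof of Theorem \ref{thm:lin}}\label{ssec:semi}
The weight $y$ is controlled by a time derivative, and \eqref{eq:factor} bounds time derivatives because the semigroup of $L_*$ is holomorphic.

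\begin{proof}[Proof of Theorem \ref{thm:lin}]
By density it suffices to estimate $h(t)=\e^{tL_0}f$ for $f\in\Sch$. Put $t_1=1/(4k)$, and note that $\gamma t_1\le1/(4\sqrt2)$. If $t\le2\tau+t_1$, then $\gamma t<1$, and the claim follows from \eqref{eq:bounded} because $\sqrt3\,\e<C_0$.

Let $t>2\tau+t_1$. Since $\Delta_0$ is self-adjoint and negative,
\begin{equation}\label{eq:weight}
k\norm{yh}^2\le-\Im\ip{L_0h,h}\le\norm{\de_th}\norm{h}.
\end{equation}
By \eqref{eq:Ltheta} and \eqref{eq:symbol}, $L_*$ differs by an operator of norm at most $2$ from
\[
-\e^{i\pi/4}(ky^2-\nu\de_y^2)-\nu k^2 .
\]
The oscillator $ky^2-\nu\de_y^2$ is self-adjoint and positive, so the displayed operator generates a holomorphic semigroup of contractions in the sector $|\arg z|<\pi/4$. By the Dyson series, $\e^{zL_*}$ is holomorphic in this sector, with $\norm{\e^{zL_*}}\le\e^{2|z|}$. The disc $|z-t_1|\le\frac23t_1$ lies in the sector, and Cauchy's estimate on it gives
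\[
\norm{L_*\e^{t_1L_*}}\le6k\,\e^{5/6}\le14k .
\]
Differentiating \eqref{eq:factor}, we obtain
\[
\norm{\de_th}\le14k\,\e^{-\gamma(t-2\tau-t_1)}\norm{f}\le17k\,\e^{\pi/4-\gamma t}\norm{f}.
\]
We also know that $\norm{h}\le\e^{\pi/4-\gamma t}\norm{f}$. Hence \eqref{eq:weight} yields $\norm{h}_X^2\le18\,\e^{\pi/2}\e^{-2\gamma t}\norm{f}^2$. This finishes the proof, since $18\,\e^{\pi/2}<87<C_0^2$ and $\gamma=\eps_0(\nu k)^{1/2}$.
\end{proof}

\section{Nonlinear transition stability threshold}\label{sec:nonlin}
We turn to Theorem \ref{thm:nonlin}. The only estimates we take from Section \ref{sec:lin} are Theorem \ref{thm:lin} and Lemma \ref{lem:Y}.

\subsection*{Notation for Section \ref{sec:nonlin}}
We write $\bar f=\PP f$ and $\tilde f=\NP f$. Thus $\bar u=(\bar u_1,0)$ and $\bar\omega=-\de_y\bar u_1$. A norm without subscript is again that of $L^2$. The letter $C$ stands for universal constants.

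\subsection{Basic setup}\label{ssec:setup}
Let $Y$ be the Hilbert space of those $\omega\in X$ that are the vorticity of a divergence-free field $u\in L^2$, with the norm $\norm{\cdot}_Y$. From $\norm{\tilde u}\le\norm{\tilde\omega}$ and Hardy's inequality $\norm{\bar u_1}\le2\norm{y\de_y\bar u_1}$ we get
\begin{equation}\label{eq:equiv}
\norm{\omega}_X\le\norm{\omega}_Y\le3\norm{\omega}_X,\qquad\omega\in Y.
\end{equation}
The velocity obeys
\begin{equation}\label{eq:Linfty}
\norm{\bar u}_{L^\infty}\le C\norm{\omega}_Y,\qquad
\norm{\tilde u}_{L^\infty}\le C\norm{|\de_x|^{1/4}\tilde\omega}.
\end{equation}
The first bound is the embedding $H^1(\R)\subset L^\infty(\R)$. The second is the Cauchy-Schwarz inequality in Fourier variables, since
\[
\sum_{k\ne0}\int_\R\frac{\dd\eta}{|k|^{1/2}(k^2+\eta^2)}=\pi\sum_{k\ne0}|k|^{-3/2}<\infty .
\]

\begin{lemma}\label{lem:lwp}
Let $\omega^{in}\in Y$. For every $F\in L^2(0,T;X)$, equation \eqref{eq:forced} has a unique solution in the class \eqref{eq:class} with datum $\omega^{in}$, and this solution satisfies \eqref{eq:Y}. Equation \eqref{eq:NS} has a unique local solution with datum $\omega^{in}$, which continues as long as $\norm{\omega(t)}_Y$ stays bounded.
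\end{lemma}

\begin{proof}
Give the class \eqref{eq:class} the norm $\norm{\omega}_E=\sup_{[0,T]}\norm{\omega}_Y+\norm{\nabla\omega}_{L^2(0,T;X)}$. We may assume $T\le1$. For regular $u^{in}$ and $F$, a regular solution of \eqref{eq:forced} is given by Lemma \ref{lem:key} and Duhamel's formula for $k\ne0$, and by the heat equation $\de_t\bar u_1=\nu\de_y^2\bar u_1+\bar F_2$ for $k=0$. By \eqref{eq:Y} and Gr\"onwall's inequality,
\[
\norm{\omega}_E\le C_\nu\big(\norm{\omega^{in}}_Y+\norm{F}_{L^2(0,T;X)}\big).
\]
Existence, this bound, and the time-integrated form of \eqref{eq:Y} extend to general data by density. Uniqueness follows by testing each Fourier mode with Schwartz solutions of the adjoint equation. These exist because the adjoint of $L_0$ is its complex conjugate.

By \eqref{eq:Linfty} we have $\norm{u}_{L^\infty}\le C\norm{\omega}_Y+C\norm{\omega}^{3/4}\norm{\nabla\omega}^{1/4}$. So any two elements $\omega,\omega'$ of the class satisfy
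\[
\norm{u\omega'}_{L^2(0,T;X)}\le CT^{3/8}\norm{\omega}_E\norm{\omega'}_E .
\]
The contraction principle now solves \eqref{eq:NS} uniquely, on a time interval that depends only on $\nu$ and an upper bound for $\norm{\omega^{in}}_Y$.
\end{proof}

\subsection{Structure of the equations and energy estimates}\label{ssec:struct}
Let $\omega$ be a solution of \eqref{eq:NS}.

\subsubsection{The full vorticity}
Take $F=u\omega$ in \eqref{eq:Y}. Since $u\cdot\nabla\psi=0$, $\nabla\cdot u=0$ and $u_2=\tilde u_2$, an integration by parts gives
\[
\frac12\ddt\norm{\omega}_Y^2+\nu\norm{\nabla\omega}_X^2+\nu\norm{\omega}^2=\ip{\tilde u_2\,\omega,y\omega}
\le\nu\norm{\omega}^2+\frac1{4\nu}\norm{\tilde u}_{L^\infty}^2\norm{\omega}_Y^2 .
\]
Therefore
\begin{equation}\label{eq:gronwall}
\norm{\omega(t)}_Y\le\norm{\omega^{in}}_Y\exp\Big(\frac1{4\nu}\int_0^t\norm{\tilde u}_{L^\infty}^2\,\dd s\Big).
\end{equation}
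The mode $k=0$ will need no further estimate.

\subsubsection{The modes $k\ne0$}
The product $\bar u\bar\omega$ is independent of $x$, so $\tilde\omega$ solves \eqref{eq:forced} with $F=\NP(\bar u\tilde\omega+\tilde u\omega)$. By \eqref{eq:Linfty},
\begin{equation}\label{eq:F}
\norm{F}_X\le\norm{\bar u}_{L^\infty}\norm{\tilde\omega}_X+\norm{\tilde u}_{L^\infty}\norm{\omega}_X
\le C\norm{\omega}_Y\norm{|\de_x|^{1/4}\tilde\omega}_X .
\end{equation}

\subsection{Preliminaries of the proof of Theorem \ref{thm:nonlin}}\label{ssec:prelim}
Let $\kappa=\frac12\eps_0\nu^{1/2}$, so that $\kappa\le\gamma_k/2$ for every $k\ge1$. Both \eqref{eq:gronwall} and \eqref{eq:F} are controlled by the norm
\[
\norm{w}_{Z}^2=\sup_{0\le t\le T}\e^{2\kappa t}\norm{w(t)}_X^2
+\nu^{1/2}\int_0^T\e^{2\kappa t}\norm{|\de_x|^{1/4}w(t)}_X^2\,\dd t .
\]
The constants below do not depend on $T$.

\begin{proposition}\label{prop:Z}
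We have $\norm{\e^{t\Lin}\tilde\omega^{in}}_Z\le C\norm{\tilde\omega^{in}}_X$. If $\PP F=0$ and $w$ solves \eqref{eq:forced} with $w(0)=0$, then
\begin{equation}\label{eq:Z}
\norm{w}_Z^2\le\frac C\nu\int_0^T\e^{2\kappa t}\norm{F}_X^2\,\dd t .
\end{equation}
\end{proposition}

\begin{proof}
By orthogonality and density we may assume that all functions are regular and have $x$-frequencies $\pm k$. The second term of $\norm{w}_Z^2$ is then $\sqrt2\,\gamma_k\int_0^T\e^{2\kappa t}\norm{w}_X^2\,\dd t$, and the first claim follows by integrating the bound of Theorem \ref{thm:lin}.

For the second claim we compare $w$ with the solution $r$ of the damped equation
\[
\de_tr=(\Lin-\gamma_k)r-\nabla\cdot F,\qquad r(0)=0 .
\]
On nonzero modes $\norm{u}\le\norm{\omega}\le\norm{\nabla\omega}$, so the right side of \eqref{eq:Y} is at most $5\norm{F}_X\norm{\nabla\omega}_X$. Applying this to $\e^{\gamma_kt}r$ and absorbing the gradient, we find
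\[
\frac12\ddt\norm{r}_Y^2+\gamma_k\norm{r}_Y^2\le\frac C\nu\norm{F}_X^2 .
\]
Multiplication by $\e^{2\kappa t}$ and integration give \eqref{eq:Z} for $r$. The difference $w-r$ solves $\de_t(w-r)=\Lin(w-r)+\gamma_kr$ with zero datum. By Theorem \ref{thm:lin},
\[
\e^{\kappa t}\norm{(w-r)(t)}_X\le C_0\gamma_k\int_0^t\e^{-\gamma_k(t-s)/2}\,\e^{\kappa s}\norm{r(s)}_X\,\dd s .
\]
The kernel $\gamma_k\e^{-\gamma_kt/2}$ has norm $2$ in $L^1(0,\infty)$ and norm $\gamma_k^{1/2}$ in $L^2(0,\infty)$. Young's convolution inequality therefore gives $\norm{w-r}_Z\le C\norm{r}_Z$, and \eqref{eq:Z} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonlin} via bootstrapping}\label{ssec:boot}
The theorem reduces to the following implication.

\begin{bootstrap}
Assume \eqref{eq:small} with a sufficiently small universal $\delta$. If a solution on $[0,T]$ satisfies
\begin{equation}\label{eq:boot}
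\norm{\omega(t)}_Y\le2\norm{\omega^{in}}_Y,\qquad0\le t\le T,
\end{equation}
then it satisfies the same bound with $3/2$ in place of $2$, and \eqref{eq:decay} holds on $[0,T]$.
\end{bootstrap}

\begin{proof}[Proof of Theorem \ref{thm:nonlin}]
We may assume $\omega^{in}\ne0$. The function $t\mapsto\norm{\omega(t)}_Y$ is continuous, so the Bootstrap Step shows that \eqref{eq:boot} and \eqref{eq:decay} hold throughout the maximal interval of existence. By Lemma \ref{lem:lwp} this interval is $[0,\infty)$. The bound \eqref{eq:mean} follows from \eqref{eq:boot} and \eqref{eq:equiv}.
\end{proof}

\begin{proof}[Proof of the Bootstrap Step]
By \eqref{eq:boot}, \eqref{eq:equiv} and \eqref{eq:small} we have $\norm{\omega}_Y\le6\delta\nu^{3/4}$ on $[0,T]$. Write $\tilde\omega=\e^{t\Lin}\tilde\omega^{in}+w$. The norm $\norm{w}_Z$ is finite by \eqref{eq:class}. Proposition \ref{prop:Z} and \eqref{eq:F} give
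\[
\norm{w}_Z\le C\nu^{-1/2}\cdot\delta\nu^{3/4}\cdot\nu^{-1/4}\norm{\tilde\omega}_Z
\le C\delta\big(\norm{\tilde\omega^{in}}_X+\norm{w}_Z\big).
\]
For small $\delta$ this implies $\norm{w}_Z\le\frac12\norm{\tilde\omega^{in}}_X$. Together with Corollary \ref{cor:lin} we obtain
\[
\norm{\tilde\omega(t)}_X\le\big(C_0+\tfrac12\big)\e^{-\kappa t}\norm{\tilde\omega^{in}}_X,\qquad 0\le t\le T,
\]
which is \eqref{eq:decay}. We also obtain $\norm{\tilde\omega}_Z\le C\norm{\tilde\omega^{in}}_X\le C\delta\nu^{3/4}$, so that by \eqref{eq:Linfty}
\[
\frac1\nu\int_0^T\norm{\tilde u}_{L^\infty}^2\,\dd t\le C\nu^{-3/2}\norm{\tilde\omega}_Z^2\le C\delta^2 .
\]
Now \eqref{eq:gronwall} yields $\norm{\omega(t)}_Y\le\e^{C\delta^2}\norm{\omega^{in}}_Y\le\frac32\norm{\omega^{in}}_Y$ on $[0,T]$, provided $\delta$ is small.
\end{proof}

\end{document}
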